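\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\p}{\mathbb P}
\newcommand{\sO}{\mathscr O}
\newcommand{\sI}{\mathscr I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\sG}{\mathscr G}
\newcommand{\sR}{\mathscr R}
\newcommand{\sExt}{\mathscr{E}xt}
\newcommand{\tH}{\mathrm H}
\newcommand{\h}{\mathrm h}
\newcommand{\T}{\mathrm T}
\newcommand{\lra}{\longrightarrow}
\newcommand{\by}{\mathbf y}
\newcommand{\bq}{\mathbf q}
\newcommand{\step}[1]{\vskip2mm\noindent{\bf #1.}\quad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The missing case for $c_1=5$ on $\p^3$]{Globally generated vector bundles with $c_1=5$ on $\p^3$: the missing case and the irreducibility of the families}
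\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no globally generated rank 2 vector bundle on $\p^3$ has $c_1=5$ and $c_2=12$. This case was left open by Chiodera and Ellia, and it is the missing case in the classification, by Anghel, Coand\u a and Manolache, of the globally generated bundles with $c_1=5$ on $\p^3$. We then show that, after the usual reductions, these bundles form exactly 38 irreducible families, distinguished by rank and Chern classes. For the families given by monads, global generation is equivalent to a single rank condition. Finally, we construct a rank 2 bundle with $c_1=5$, $c_2=12$ which is generated by its global sections at all points but one.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

This paper completes the classification of globally generated vector bundles with $c_1=5$ on $\p^3$, which Anghel, Coand\u a and Manolache \cite{acm} carried out up to one case. We use the same two reductions, which go back to Sierra and Ugaglia \cite{su}.

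First, call a globally generated bundle $E$ with $c_1=5$ \emph{admissible} if $\tH^0(E^\vee)=\tH^1(E^\vee)=0$. Every globally generated bundle with $c_1=5$ is obtained from an admissible one by factoring out a trivial subbundle and adding a trivial summand. Second, let $P(E)$ be the dual of the kernel of $\tH^0(E)\otimes\sO\to E$. Then $P$ is an involution on admissible bundles, and it replaces $(c_2,c_3)$ by the \emph{complementary} pair $(25-c_2,\,c_3+125-10c_2)$. So one may assume $c_2\le12$. The \emph{type} of a bundle of rank $r$ is the triple $(r;c_2,c_3)$.

The main theorem of \cite{acm} leaves three problems open. Its proof does not exclude the type $(2;12,0)$. The monads of its item (xvi) are not shown to form an irreducible family. And several items refer to ``general'' monads, with no test for generality. The three theorems below address these problems in turn.

\begin{thm}\label{T:A}
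There is no globally generated rank $2$ vector bundle on $\p^3$ with $c_1=5$ and $c_2=12$. Consequently, exactly $74$ pairs $(c_2,c_3)$ occur for globally generated vector bundles with $c_1=5$ on $\p^3$: the $37$ pairs appearing in Tables~\ref{Tab1} and~\ref{Tab2}, and their complementary pairs. In particular, $(12,0)$ and $(13,5)$ do not occur.
\end{thm}

\begin{table}[ht]
\centering\small
$\begin{array}{l|c|c|c}
\text{type}&M^{-1}&M^0&M^1\\ \hline
(3;10,4)&0&\sO(1)\oplus3\sO&\sO(2)\\
(3;10,6)&\sO(-1)&6\sO&2\sO(1)\\
(4;10,8)&0&3\sO\oplus2\sO(-1)&\sO(1)\\
(3;11,5)&\sO(-1)&5\sO&\sO(2)\\
(3;11,7)&2\sO(-1)&8\sO&3\sO(1)\\
(4;11,9)&\sO(-1)&5\sO\oplus2\sO(-1)&2\sO(1)\\
(5;11,11)&0&2\sO\oplus4\sO(-1)&\sO(1)\\
(3;12,6)&2\sO(-1)&7\sO&\sO(2)\oplus\sO(1)\\
(3;12,8)&3\sO(-1)&10\sO&4\sO(1)\\
(4;12,10)&2\sO(-1)&7\sO\oplus2\sO(-1)&3\sO(1)\\
(5;12,12)&\sO(-1)&4\sO\oplus4\sO(-1)&2\sO(1)\\
(6;12,14)&0&2\sO\oplus6\sO(-1)&\sO(1)\oplus\sO
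\end{array}$
\vskip2mm
\caption{$E(-2)$ is the cohomology of a monad $M^{-1}\xrightarrow{\beta}M^0\xrightarrow{\alpha}M^1$.}\label{Tab1}
\end{table}

\begin{table}[ht]
\centering\small
$\begin{array}{l|l||l|l}
\text{type}&E&\text{type}&E\\ \hline
(1;0,0)&\sO(5)&(2;10,0)&G_4(3)\\
(2;4,0)&\sO(4)\oplus\sO(1)&(5;10,10)&5\sO(1)\\
(4;5,5)&\sO(4)\oplus\T(-1)&(6;10,12)&\sO(2)\oplus2\sO(1)\oplus\T(-1)\\
(2;6,0)&\sO(3)\oplus\sO(2)&(10;10,20)&\sO(3)\oplus P(\sO(2))\\
(3;7,3)&\sO(3)\oplus2\sO(1)&(6;11,13)&3\sO(1)\oplus\Omega(2)\\
(2;8,0)&G_2(3)&(7;11,15)&4\sO(1)\oplus\T(-1)\\
(3;8,4)&2\sO(2)\oplus\sO(1)&(8;11,17)&\sO(2)\oplus\sO(1)\oplus2\T(-1)\\
(4;8,6)&\sO(3)\oplus\Omega(2)&(4;12,8)&\sO(1)\oplus E_0\\
(5;8,8)&\sO(3)\oplus\sO(1)\oplus\T(-1)&(7;12,16)&\sO(1)\oplus2\Omega(2)\\
(3;9,5)&\Omega(3)&(8;12,18)&2\sO(1)\oplus\Omega(2)\oplus\T(-1)\\
(4;9,7)&\sO(2)\oplus3\sO(1)&(9;12,20)&3\sO(1)\oplus2\T(-1)\\
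(5;9,9)&2\sO(2)\oplus\T(-1)&(10;12,22)&\sO(2)\oplus3\T(-1)\\
(7;9,13)&\sO(3)\oplus2\T(-1)&(11;12,24)&\sO(2)\oplus\sO(1)\oplus P(\sO(2))
\end{array}$
\vskip2mm
\caption{$G_n$ is a stable rank 2 bundle with $c_1=-1$, $c_2=n$, and $E_0$ is the kernel of an epimorphism $4\sO(2)\to\sO(4)$.}\label{Tab2}
\end{table}

A set of vector bundles is called \emph{irreducible} if it is an irreducible subset of the moduli stack. For a bounded set this means that all of its members occur, over a dense set of parameters, in one flat family with irreducible base.

\begin{thm}\label{T:B}
The types of the admissible bundles with $c_2\le12$ are the $38$ types of Tables~\ref{Tab1} and~\ref{Tab2}. For each of them, the set of all admissible bundles of that type, decomposable or not, is irreducible, and its general member is as in the tables.
\end{thm}

\begin{thm}\label{T:C}
Let $E(-2)$ be the cohomology of an arbitrary monad of one of the shapes in Table~\ref{Tab1}. Then $E$ is globally generated if and only if the multiplication map
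\[
\tH^0(E)\otimes\tH^0(\sO(4))\lra\tH^0(E(4))
\]
is surjective. The statement becomes false if $4$ is replaced by $3$.
\end{thm}

Theorem~\ref{T:A} was predicted by Chiodera and Ellia \cite{ce}, who settled all the other rank 2 cases with $c_1\le5$. The introduction of \cite{acm} reports that it was announced as part of a forthcoming paper of Ellia, Gruson and Skiti. We know of no published version of that paper, and we do not know its method.

The idea of our proof is as follows. A bundle $E$ of type $(2;12,0)$ would have exactly five sections, so $Q=P(E)$ would have rank 3. Both $\tH^1(Q(-4))$ and $\tH^1(\bigwedge^2Q(-4))$ turn out to have dimension 2. Since $5>2\cdot2$, exterior multiplication by some nonzero section of $Q$ is the zero map between them. The zero scheme of this section produces a line $L$ with $\tH^0(Q_L(-4))\ne0$. Such lines are then excluded by the geometry of the degree 5 map $\p(E)\to\p^4$. The non-existence proof does not use the classification of \cite{acm}. The list of Chern classes and Theorems~\ref{T:B} and~\ref{T:C} do use it.

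For the types with $c_3\le c_2-4$, Theorem~\ref{T:B} could also be approached through the known irreducibility of the Hilbert scheme of smooth space curves of genus $g$ and degree at least $g+1$ (Ein \cite{ein}, Keem and Kim \cite{kk}, Keem, Kim and Lopez \cite{kkl}). We work with the monads instead. In particular we show that \emph{all} monads of the shape in \cite[Thm.~0.1(xvi)]{acm} form an irreducible variety, with no assumption of stability or global generation. Theorem~\ref{T:C} is a test by linear algebra. We do not describe geometrically the monads that fail it.

Section~\ref{S:prelim} collects preliminary facts, including those quoted from \cite{acm}. Sections~\ref{S:A}--\ref{S:C} prove the three theorems. Appendix~\ref{A:example} shows that Theorem~\ref{T:A} fails if one allows a single base point, and so it also fails for nef bundles.

\vskip2mm\noindent{\bf Notation.}\quad
(i) The ground field $k$ is algebraically closed of characteristic 0, and $S=k[x_0,\dots,x_3]$. We write $\sO$, $\T$, $\Omega$ for the structure sheaf, tangent bundle and cotangent bundle of $\p^3$.

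(ii) A \emph{curve} is a locally Cohen--Macaulay scheme of pure dimension 1. If $\dim Z\le1$, then $Z_{\rm CM}$ is the largest curve (possibly empty) contained in $Z$. If $Y\subset Z$, then $\sI_{Y,Z}\subset\sO_Z$ is the ideal sheaf of $Y$.

(iii) An \emph{$n$-instanton} is a stable rank 2 bundle $G$ with $c_1=0$, $c_2=n$ and $\tH^1(G(-2))=0$.

\section{Preliminaries}\label{S:prelim}

For a bundle $E$ of rank $r$ with $c_1=5$, the Riemann--Roch formula is
\begin{equation}\label{E:rr}
\chi(E(l))=(r-1)\tbinom{l+3}{3}+\tbinom{l+8}{3}-(l+2)c_2+\tfrac12(c_3-5c_2).
\end{equation}
If $E$ is globally generated and $Q=P(E)$, the sequence $0\to E^\vee\to\tH^0(E)^\vee\otimes\sO\to Q\to0$ and Serre duality give
\begin{equation}\label{E:dual}
\tH^i(Q(l))\simeq\tH^{2-i}(E(-4-l))^\vee
\end{equation}
for $i=0$ and $l\le-1$, for $i=1$ and all $l$, and for $i=2$ and $l\ge-3$. If a section of a rank 3 bundle $F$ has zero scheme $Z$ of dimension $\le1$, and $C=Z_{\rm CM}$, then (see \cite[Remark~1.8(c)]{acm})
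\begin{equation}\label{E:excess}
c_3(F)=(c_1(F)-4)\deg C+\chi(\sO_Z)+\chi(\sO_C),\qquad\chi(\sO_Z)\ge\chi(\sO_C).
\end{equation}
Recall also that if $E$ is globally generated and $\tH^1(E)=0$, then nearby members of any flat family containing $E$ are globally generated.

\begin{lemma}\label{L:br}
Let $\alpha\colon A\to B$ be an epimorphism of vector bundles, with $B$ of rank $b$.

\emph{(a)} $\Ker\alpha$ is a quotient of $\bigwedge^{b+1}A\otimes\det B^\vee$.

\emph{(b)} If $A=m\sO$ and $B=b\sO(1)$, then $\tH^0(\alpha(l))$ is surjective for $l\ge b-1$.
\end{lemma}

\begin{proof}
The Buchsbaum--Rim complex resolves $\Ker\alpha$ by the bundles $\bigwedge^{b+1+i}A\otimes S^iB^\vee\otimes\det B^\vee$, $i\ge0$. In case (b) these are sums of copies of $\sO(-b-i)$, so $\Ker\alpha$ is $b$-regular.
\end{proof}

\begin{lemma}\label{L:tf}
Let $\sB\ne0$ be a globally generated torsion free sheaf on $\p^3$ with $\Hom(\sB,\sO)=0$. Then $c_1(\sB)\ge1$. If $c_1(\sB)=1$, then $\sB$ has rank at most $3$.
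\end{lemma}

\begin{proof}
Let $m$ be the rank. General sections give a sequence $0\to m\sO\to\sB\to\mathscr C\to0$ with $\mathscr C$ a globally generated torsion sheaf. Dualizing, we get $m\le\h^0(\sExt^1(\mathscr C,\sO))$. If $c_1(\sB)=0$, this Ext sheaf is zero, which is absurd. If $c_1(\sB)=1$, the quotient of $\mathscr C$ by its largest subsheaf of dimension $\le1$ is $\sI_{W,H}(a)$, with $H$ a plane, $W$ finite and $a\ge0$. Then $\sExt^1(\mathscr C,\sO)\simeq\sO_H(1-a)$, so $m\le3$.
\end{proof}

The next statement summarizes what is proved in \cite{acm}. It combines the description of the case $\tH^0(E(-2))\ne0$ in the introduction of that paper, the classification for $c_1\le3$ from \cite{su}, and \cite[Props.~1.5, 2.1, 2.2, 3.2, 3.4, 3.5, 3.8, 4.1, 4.3, 4.5, 4.6, 4.13]{acm}.

\begin{thm}[Anghel--Coand\u a--Manolache]\label{T:acm}
Every row of Tables~\ref{Tab1} and~\ref{Tab2} is realized by an admissible bundle. Conversely, let $E$ be admissible, with $c_2\le12$, and not of type $(2;12,0)$. Then its type occurs in the tables, and one of the following holds:
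\begin{enumerate}
\item[(a)] $E$ is as described in the row of its type;
\item[(b)] $E$ is $\sO(2)\oplus\Omega(2)\oplus\sO(1)$ or $\sO(2)\oplus\Omega(2)\oplus\T(-1)$;
\item[(c)] $\tH^0(E(-2))=0$, $\h^2(E(-3))=1$, and the type is $(5;10,10)$, $(5;11,11)$, $(6;11,13)$, $(5;12,12)$, $(6;12,14)$ or $(7;12,16)$;
\item[(d)] there is an exact sequence $0\to G(2)\to E\to\sO(1)\to0$ with $G$ an $n$-instanton, $1\le n\le4$.
\end{enumerate}
\end{thm}

For the type $(3;10,6)$, \cite{acm} describes $E(-2)$ as a nontrivial extension of a 2-instanton by $\sO(-1)$. Such an extension has a monad $2\sO(-1)\to6\sO\oplus\sO(-1)\to2\sO(1)$ in which one summand $\sO(-1)$ cancels. This gives the entry of Table~\ref{Tab1}.

\begin{remark}\label{R:facts}
If $E(-2)$ is the cohomology of a monad from Table~\ref{Tab1} and $E$ is globally generated, the dual monad shows that $E$ is admissible. For these bundles, and for those in (c) and (d) above, we also take the following facts from \cite{acm}.

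(i) $\tH^1(E)=0$, and $\tH^2(E(l))=0$ for $l\ge-2$.

(ii) $\h^1(E(-1))\le3$, with two exceptions, in which $\h^1(E(-1))=4$. The first is the type $(3;12,6)$, where $\tH^0(E(-1))=0$. The second is the type $(3;12,8)$ with $\h^0(E(-1))=1$.

(iii) In the second exceptional case there is an exact sequence
\[
0\lra G(2)\lra P(E)\lra\T(-1)\lra0,
\]
where $G$ is a 4-instanton with $\tH^1(G(2))=0$. This case does occur for a monad from Table~\ref{Tab1}.

The vanishing of $\tH^2$, and all the assertions for $c_2\le10$, can be read from the descriptions in the propositions cited above. For $c_2=11$ one uses \eqref{E:rr} and \cite[Lemma~3.1]{acm}. For $c_2=12$ one uses \eqref{E:rr}, \cite[Prop.~4.1, Lemmas~4.2 and~4.7]{acm}, and Claims~5.2, 6.1 and Construction~5.4 in the proof of \cite[Prop.~4.13]{acm}.
\end{remark}

\section{The case $c_2=12$, $c_3=0$}\label{S:A}

Throughout this section we assume that $E$ is a globally generated rank 2 bundle with $c_1=5$ and $c_2=12$, and we look for a contradiction. Put $V=\tH^0(E)$, $Q=P(E)$ and $K=Q^\vee$, so that
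\[
0\lra K\lra V\otimes\sO\lra E\lra0.
\]
Let $\pi\colon X=\p(E)\to\p^3$ be the bundle of one-dimensional quotients. Let $\xi$ be the tautological class and $\eta$ the pull-back of a plane. Then $\xi^2=5\xi\eta-12\eta^2$, and
\[
\xi\eta^3=1,\quad\xi^2\eta^2=5,\quad\xi^3\eta=13,\quad\xi^4=5,\qquad\omega_X\simeq\sO_X(\eta-2\xi).
\]
Let $f$ be the morphism defined by $|\xi|$. Its target is the space of lines in $V^\vee$.

\begin{lemma}\label{L:coh}
One has $\dim V=5$ and $\h^0(E(1))=22$. The bundle $Q$ has rank $3$ and Chern classes $5,13,5$. Moreover $\tH^0(E(-1))=\tH^0(Q(-1))=0$, and
\[
\h^1(Q(-5))=0,\qquad\h^1(Q(-4))=2,\qquad\h^1(Q(-3))=7.
\]
\end{lemma}

\begin{proof}
Since $\xi^4=5$, the map $f$ is generically finite, so $\dim V\ge5$, and $\deg f\cdot\deg f(X)=5$. Suppose $\dim V>5$. Then $f(X)$ is not linear, so $f$ is birational onto a variety of degree 5. Three general members of $|\xi|$ meet in a smooth connected curve with $2g-2=(\xi+\eta)\xi^3=18$. (This curve of genus 10 already appears in \cite{ce}.) It would be birational to a curve of degree 5, whose genus is at most 6. Hence $\dim V=5$. The Chern classes of $Q$ follow from $c(Q)c(E^\vee)=1$.

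A general section of $E$ vanishes on a smooth curve $Y$, so $\tH^1(E(l))\simeq\tH^1(\sI_Y(l+5))=0$ for $l\le-6$. By duality $\tH^2(E(l))=0$ for $l\ge-3$. Also $\tH^3(E(l))=0$ for $l\ge-3$. By \eqref{E:rr}, $\chi(E(l))=-7,\,3,\,22$ for $l=-1,\,0,\,1$. In particular $\h^1(E)=2$.

The Kawamata--Viehweg theorem gives $\tH^1(E(1))=\tH^1(\omega_X(3\xi))=0$, so $\h^0(E(1))=22$. A nonzero section $t$ of $E(-1)$ would vanish somewhere, because $c_2(E(-1))=8$. At such a point the 4-dimensional subspace $S_1t\subset V$ would vanish, and $V$ could not generate $E$. So $\tH^0(E(-1))=0$ and $\h^1(E(-1))=7$. Now apply \eqref{E:dual}.
\end{proof}

\begin{lemma}\label{L:syz}
$\tH^0(K(2))=0$ and $\h^1(K(1))=2$.
\end{lemma}

\begin{proof}
Let $e\ge1$ be minimal with $\tH^0(K(e))\ne0$, and let $W$ be the zero scheme of a nonzero section of $K(e)$. Then $\dim W\le1$. The sheaf $\sI_W(e)$ is a quotient of $Q$, so it is globally generated. We have $c_1(K(e))=3e-5$ and $c_3(K(e))=e^3-5e^2+13e-5$.

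If $e=1$, then $W$ is empty, a point or a line. The right side of \eqref{E:excess} is then $0$, $1$ or $-4$, whereas $c_3(K(1))=4$.

Suppose $e=2$, and put $d=\deg W_{\rm CM}$. Then \eqref{E:excess} says
\[
9+3d=\chi(\sO_W)+\chi(\sO_{W_{\rm CM}}).
\]
A finite scheme cut out by quadrics has length at most 8, so $d\ge1$. Choose a complete intersection $B\supset W$ of two quadrics. Since $\sI_{W,B}(2)$ is globally generated and $\tH^1(\sO_B(1))=0$, we have $\tH^1(\sI_{W,B}(3))=0$. Therefore $\chi(\sO_W(3))\le\chi(\sO_B(3))=12$, and
\[
\chi(\sO_{W_{\rm CM}})\le\chi(\sO_W)\le12-3d.
\]
Thus $9+3d\le24-6d$, which forces $d=1$. But then $\chi(\sO_{W_{\rm CM}})=1$, and we get $12\le9+1$.

So $\tH^0(K(2))=0$, and $\h^1(K(1))=\h^0(E(1))-20=2$.
\end{proof}

Each nonzero $s\in V^\vee$ is a section of $Q$. Let $Z_s$ be its zero scheme. The projection $\pi$ maps the fibre $f^{-1}([s])$ isomorphically onto $Z_s$. Since $\tH^0(Q(-1))=0$, we have $\dim Z_s\le1$. Since $\bigwedge^2Q\simeq K(5)$, exterior multiplication by $s$ induces a map
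\[
\mu_s\colon\tH^1(Q(-4))\lra\tH^1(K(1)),
\]
which depends linearly on $s$.

\begin{lemma}\label{L:fibres}
Put $Z=Z_s$, $C=Z_{\rm CM}$ and $d=\deg C$.

\emph{(a)} $\tH^0(\omega_C(-1))=0$, $\h^0(\omega_C)\le2$, $d+2\chi(\sO_C)\le5$ and $d\le6$.

\emph{(b)} $\dim\Ker\mu_s\le\h^0(\omega_C)+\h^0(\sI_Z(1))$.

\emph{(c)} If a curve $C_0\subset Z$ lies on a surface of degree $e$, then $5\deg C_0\le12e$.

\emph{(d)} If $Z$ is finite, then it has length $5$, and a linear form vanishing on a subscheme of length $4$ vanishes on $Z$.
\end{lemma}

\begin{proof}
Let $\sG=Q/\sO s$, and let $\sR$ be the kernel of $s\colon K\to\sI_Z$. Then $\sR$ is reflexive of rank 2, and $\sR^\vee\simeq\sR(5)$. Moreover $\sExt^1(\sI_Z,\sO)\simeq\sExt^2(\sO_C,\sO)\simeq\omega_C(4)$. So dualizing $0\to\sR\to K\to\sI_Z\to0$ gives
\[
0\lra\sG\lra\sR(5)\lra\omega_C(4)\lra0.
\]
The composite $Q\to\sG\to\sR(5)\subset K(5)$ is exterior multiplication by $s$. We have $\tH^1(Q(l))\simeq\tH^1(\sG(l))$ for all $l$, and $\tH^0(\sR(2))=0$ by Lemma~\ref{L:syz}. Hence there are exact sequences
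\begin{equation}\label{E:omega}
0\lra\tH^0(\omega_C(l))\lra\tH^1(Q(l-4))\lra\tH^1(\sR(l+1)),\qquad l\le1.
\end{equation}

(a) By Lemma~\ref{L:coh}, the cases $l=-1,0$ give the first two assertions. The case $l=1$ gives $d-\chi(\sO_C)=\chi(\omega_C(1))\le7$. Formula \eqref{E:excess} gives $d+2\chi(\sO_C)\le5$. Together these yield $3d\le19$.

(b) The map $\mu_s$ is the composite $\tH^1(Q(-4))\to\tH^1(\sR(1))\to\tH^1(K(1))$. The first arrow has kernel $\tH^0(\omega_C)$, by \eqref{E:omega}. The second has kernel $\tH^0(\sI_Z(1))$.

(c) Let $\Delta$ be the surface and let $V_s\subset V$ be the kernel of $s$. Outside $Z$, the space $V_s$ generates $E$. On $Z$, the form $s$ induces an epimorphism $E_Z\to\sO_Z$, whose kernel $\sO_Z(5)$ is generated by $V_s$. So a general $\sigma\in V_s$ has finitely many zeros on $\Delta$, and the zero scheme of $\sigma|\Delta$ has length $12e$. It contains the zero scheme of $\sigma|C_0\in\tH^0(\sO_{C_0}(5))$, which has length $5\deg C_0$.

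(d) The length is $c_3(Q)=5$. The rest is the Cayley--Bacharach property (cf.\ Griffiths and Harris \cite{gh}). The Koszul complex of $s$ defines a class in $\Ext^3(\sO_Z(1),\sO(-4))=\tH^0(\sO_Z(1))^\vee$. This class generates $\omega_Z(-1)$ and maps to zero in $\Ext^3(\sO(1),\sO(-4))=S_1^\vee$. It is therefore a linear function which vanishes on the image of $S_1$, but on no nonzero $\sO_Z$-submodule. If a linear form vanishes on a subscheme of colength one, the $k$-span of its restriction to $Z$ is a submodule. So that restriction is zero.
\end{proof}

\begin{lemma}\label{L:contr}
Let $\Sigma\subset X$ be an integral surface with $\xi^2\cdot\Sigma=0$. Then its class is $m(\xi^2-\eta^2)$ for an integer $m\ge1$, and $f(\Sigma)$ is a curve of degree at least $2$.
\end{lemma}

\begin{proof}
The class is $u\xi\eta+v\eta^2$, with $u,v\in\mathbb Z$ and $13u+5v=0$. So it equals $m(5\xi\eta-13\eta^2)=m(\xi^2-\eta^2)$ for a nonzero integer $m$. Since $5m=\eta^2\cdot\Sigma\ge0$, we have $m\ge1$.

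The fibres of $f$ have dimension at most 1, so $f(\Sigma)$ is a curve. The general fibre of $\Sigma\to f(\Sigma)$ has degree at most 6, by Lemma~\ref{L:fibres}(a). Hence $12m=\xi\eta\cdot\Sigma\le6\deg f(\Sigma)$.
\end{proof}

\begin{prop}\label{P:lines}
$\tH^0(Q_L(-4))=0$ for every line $L\subset\p^3$.
\end{prop}

\begin{proof}
The bundle $Q_L$ is globally generated of degree 5, so there are two splittings to exclude.

\step{Case 1} $Q_L\simeq\sO_L(4)\oplus\sO_L(1)\oplus\sO_L$.

The elements $s\in V^\vee$ with $s|L\in\tH^0(\sO_L(4))$ form a subspace of dimension at least $5-3=2$. By Lemma~\ref{L:contr}, $f$ maps no surface into a line. So $Z_s$ is finite for some such $s$. Then $Z_s\cap L$ has length exactly 4. By Lemma~\ref{L:fibres}(d), $L$ contains all of $Z_s$, which has length 5. This is a contradiction.

\step{Case 2} $Q_L\simeq\sO_L(5)\oplus2\sO_L$.

Now $\h^0(K_L)=2$, so two independent sections of $E$ vanish on $L$. They define a plane $\Pi\subset\p^4$ such that $\Sigma:=f^{-1}(\Pi)$ contains $X_L:=\pi^{-1}(L)$. Every member of $|\xi|$ is integral, because $\tH^0(E(-1))=0$. Hence $\Sigma$ is a complete intersection surface of class $\xi^2$, with $\omega_\Sigma\simeq\sO_\Sigma(\eta)$.

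Let $\Sigma'$ be linked to $X_L$ by $\Sigma$ (see \cite{ps}). It is Cohen--Macaulay of class $\xi^2-\eta^2$, and
\begin{equation}\label{E:link}
\sI_{\Sigma',\Sigma}\simeq\omega_{X_L}\otimes\omega_\Sigma^{-1}\simeq\sO_{X_L}(2\eta-2\xi).
\end{equation}
Since $\xi$ is nef and $\xi^2\cdot\Sigma'=0$, Lemma~\ref{L:contr} applies to each component of $\Sigma'$. It shows that $\Sigma'$ is integral and that $\Gamma:=f(\Sigma')\subset\Pi$ is an integral curve of degree at least 2. On the other hand $f(X_L)=\Pi$, because $\xi^2\eta^2>0$. So $\Sigma$ is the reduced union of the distinct surfaces $\Sigma'$ and $X_L$. By \eqref{E:link}, $D:=\Sigma'\cap X_L$ is a divisor of class $2\xi-2\eta$ on $X_L$.

We claim that $\Gamma$ is a conic. Riemann--Roch gives
\[
\chi(\sO_\Sigma(t\xi))=\tfrac12(5t^2-13t)+\chi(\sO_\Sigma),\qquad
\chi(\sO_{X_L}((t-2)\xi+2\eta))=\tfrac12(5t^2-9t+4).
\]
By \eqref{E:link}, $\chi(\sO_{\Sigma'}(t\xi))=-2t+\text{const}$. This polynomial is the alternating sum of the Hilbert polynomials of the $\sO_\Gamma$-modules $R^if_*\sO_{\Sigma'}$. So its coefficient of $t$ is divisible by $\deg\Gamma$. Hence $\Gamma$ is a smooth conic.

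The pull-back of $\Gamma$ under $X_L\to\Pi$ is a divisor of class $2\xi$ containing $D$. The residual divisor has class $2\eta$, so it consists of fibres of $\pi$. But $f$ maps each fibre of $\pi$ onto a line, and $\Gamma$ contains no line. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A}]
By Lemmas~\ref{L:coh} and~\ref{L:syz}, $s\mapsto\mu_s$ is a linear map from a space of dimension 5 to a space of dimension 4. Choose $s\ne0$ with $\mu_s=0$. With the notation of Lemma~\ref{L:fibres},
\begin{equation}\label{E:key}
\h^0(\omega_C)+\h^0(\sI_Z(1))\ge2.
\end{equation}
Since $\sI_Z$ is a quotient of $K$, Proposition~\ref{P:lines} gives
\begin{equation}\label{E:nomap}
\Hom(\sI_Z,\sO_L(-4))=0\quad\text{for every line }L.
\end{equation}
In particular, a line not contained in $Z$ meets $Z$ in a scheme of length at most 3.

\step{Claim 1} $\h^0(\omega_C)=2$.

Suppose $\tH^0(\omega_C)=0$. By \eqref{E:key}, $Z$ lies in a line $L$. Formula \eqref{E:excess} rules out $Z=L$, so $Z$ is finite of length 5. This contradicts \eqref{E:nomap}.

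Thus $\tH^0(\omega_C)\ne0$. If $Z$ were contained in a plane, then $C$ would be a plane curve of degree at least 3, contrary to Lemma~\ref{L:fibres}(c). The claim now follows from \eqref{E:key} and Lemma~\ref{L:fibres}(a).

\step{Claim 2} \emph{$C$ lies on no quadric, and $(d,\chi(\sO_C))$ is $(5,0)$ or $(6,-1)$.}

Let $H$ be a general plane. We have $\h^1(\sO_C)=2$ and $\tH^1(\sO_C(l))=0$ for $l\ge1$. So the restriction $\tH^0(\sO_C(1))\to\tH^0(\sO_{C\cap H}(1))$ has rank $d-2$. The image of $S_1$ has dimension at least $\min(d,2)$, so $d\ge4$. If $d=4$, then $C\cap H$ lies in a line of $H$, contrary to \eqref{E:nomap}.

Hence $d\in\{5,6\}$, and $C$ lies on no quadric by Lemma~\ref{L:fibres}(c). Therefore $2d+\chi(\sO_C)=\h^0(\sO_C(2))\ge10$. We also have $\chi(\sO_C)\ge-1$ and $d+2\chi(\sO_C)\le5$. The claim follows.

\step{Claim 3} \emph{$d=6$, and $C$ lies in a curve $C'$ of degree $7$ with $\chi(\sO_{C'})=-4$.}

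Put $a=d-5$. By Claims 1 and 2, $S_l$ is a subspace of codimension one in $\tH^0(\sO_C(l))$ for $l=a$ and $l=a+1$. Choose $w\in\tH^0(\sO_C(a))\setminus S_a$. Then there is a triple $\by$ of independent linear forms and a triple $\bq$ of forms of degree $a+1$ with $w\by=\bq$ on $C$. The entries of the cross product $\by\times\bq$ vanish on $C$.

If $\by\times\bq=0$, then $\bq=w'\by$ with $w'\in S_a$. Then $w-w'$ is a nonzero section supported at a point, which is impossible on a curve. So $\by\times\bq\ne0$. Its entries have degree $a+2$, hence $a=1$.

Write $\by\times\bq=g\mathbf n$, where the entries of $\mathbf n$ have no common factor, and put $e=\deg g$. Since $\by\cdot\mathbf n=0$, we have $\mathbf n=\by\times\bq'$ for a triple $\bq'$ of forms of degree $2-e\ge0$. By the Hilbert--Burch theorem, $\mathbf n$ defines a curve $C'$ with resolution
\[
0\lra\sO(e-4)\oplus\sO(2e-5)\lra3\sO(e-3)\lra\sI_{C'}\lra0.
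\]
Its degree is $7$, $3$, $1$ for $e=0$, $1$, $2$. Since $g\sI_{C'}\subset\sI_C$, the sheaf $g\sO_C$ is a quotient of $\sO_{C'}(-e)$. So for $e\ge1$ the surface $g=0$ contains a subcurve of $C$ of degree at least $6-\deg C'$. This degree is at least 3 if $e=1$ and at least 5 if $e=2$. Both contradict Lemma~\ref{L:fibres}(c). Thus $e=0$ and $C\subset C'$, and the resolution gives $\chi(\sO_{C'})=-4$.

\vskip2mm
The sheaf $\sI_{C,C'}$ is pure of dimension 1, with Hilbert polynomial $(7t-4)-(6t-1)=t-3$. It is therefore isomorphic to $\sO_L(-4)$ for a line $L$. (A similar pair $C\subset C'$ is used in Claim~8.3 of the proof of \cite[Prop.~4.13]{acm}.) Since $\sI_C/\sI_Z$ has finite length, the composite $\sI_Z\subset\sI_C\to\sO_L(-4)$ is nonzero. This contradicts \eqref{E:nomap}. So $E$ does not exist.

The assertion about Chern classes now follows from Theorem~\ref{T:acm} and the two reductions of the Introduction.
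\end{proof}

\section{Families with irreducible base}\label{S:B}

\begin{prop}\label{P:monads}
The monads $3\sO(-1)\xrightarrow{\beta}10\sO\xrightarrow{\alpha}4\sO(1)$ on $\p^3$ form an irreducible variety of dimension $160$.
\end{prop}

\begin{proof}
The pairs $(\beta,\alpha)$ lie in an affine space of dimension $120+160$, and $\alpha\beta=0$ amounts to 120 equations. So every component has dimension at least 160. Given a monad with cohomology $F$, let $N$ be the graded module $\operatorname{Coker}(\beta^\vee\colon10S(-1)\to3S)$, and put $j=\dim N_2$. For fixed $\beta$, the solutions of $\alpha\beta=0$ form a vector space of dimension $40+4j$. So the monads with $j=0$ form an irreducible open set, of dimension 160 if it is nonempty. Monads exist by Theorem~\ref{T:acm}. It suffices to show that those with $j\ge1$ have dimension at most 159.

\step{Claim 1} \emph{For every nonzero $\lambda\in S_1$, one has $\dim(N/\lambda N)_1\le2$ and $\dim(N/\lambda N)_2\le1$. Moreover $\dim N_1\le4$.}

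We use the following case of \cite[Prop.~B.4 and Remark~B.5(ii)]{acm}. If a rank 3 bundle $U$ on $\p^2$ has $c_1(U)<0$ and $\tH^0(U)=\tH^0(U^\vee(c_1(U)))=0$, then the sequence $\h^1(U(-1-i))$, $i\ge0$, decreases strictly until it reaches zero.

Let $H$ be the plane $\lambda=0$. The monad and its dual show that $\tH^0(F_H(-1))=\tH^0(F_H^\vee(-1))=0$, so this applies to $U=F_H(-1)$. For $i\ge0$ we have
\[
(N/\lambda N)_i\simeq\tH^1(F_H^\vee(i-1))\simeq\tH^1(U(-1-i))^\vee.
\]
Since $\dim N_0=3$, the first two bounds follow, and $\dim N_1\le5$. If $\dim N_1=5$, every nonzero $\lambda$ acts injectively on $N_0$. The Bilinear Map Lemma \cite[Lemma~5.1]{ha} then gives $\dim N_1\ge3+4-1$, a contradiction.

\vskip2mm
For a nonzero $\phi\in(3S_2)^\vee$, define its \emph{rank} as the codimension in $S_1$ of $\{\lambda\mid\phi(\lambda\cdot3S_1)=0\}$. For $\phi\in N_2^\vee$ it is the rank of the induced map $S_1\to N_1^\vee$.

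\step{Claim 2} \emph{Each nonzero $\phi\in N_2^\vee$ has rank $2$ or $4$. One has $j\le3$, and if $j=3$ then the general $\phi$ has rank $4$.}

If $\phi$ vanishes on $\lambda N_1$ for some $\lambda\neq0$, the image of $S_1\to N_1^\vee$ lies in $(N/\lambda N)_1^\vee$. So a rank less than 4 is at most 2. Rank 1 would give $(N/\mathfrak pN)_2\ne0$ for the ideal $\mathfrak p$ of a point. This is impossible, because $\beta^\vee$ is surjective at that point.

Let $D\subset\p(N_2^\vee)=\p^{j-1}$ be the closed set of elements of rank 2. Each $[\phi]\in D$ determines a line $L_\phi$, cut out by the linear forms that annihilate $\phi$. Two lines that meet lie in a plane, so by Claim 1 distinct points of $D$ give disjoint lines. The lines meeting a fixed line form an ample divisor on the Grassmannian. Hence $\dim D\le1$. On the other hand $\dim N_1\le4$, so $D$ is either all of $\p^{j-1}$ or the zero set of one determinant. The claim follows.

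\vskip2mm
The points $[\phi]\in\p((3S_2)^\vee)$ of rank 2 depend on $4+8=12$ parameters, and those of rank 4 on 29 parameters. If $\phi$ has rank $\rho$, the condition $\phi\in N_2^\vee$ imposes $\rho$ independent linear conditions on each of the ten columns of $\beta^\vee$. So the pairs $(\beta,[\phi])$ with $\phi\in N_2^\vee$ have dimension at most 112 for $\rho=2$, and at most 109 for $\rho=4$.

The monads with $j\in\{1,2\}$ therefore have dimension at most $112-(j-1)+40+4j\le159$. By Claim 2, those with $j=3$ have dimension at most $109-2+52=159$.
\end{proof}

\begin{lemma}\label{L:def}
Let $0\to\mathscr L\xrightarrow{\sigma}U\to\sA\to0$ be exact, with $\mathscr L$ a line bundle and $U$ a vector bundle. Assume that $\Hom(\mathscr L,U)=k\sigma$, that $\Ext^1(\mathscr L,U)\ne0$, and that $\Ext^2(\mathscr L,U)=\Ext^2(\sA,U)=0$. Then $U$ belongs to a family with smooth irreducible base whose general member $U_t$ has $\Hom(\mathscr L,U_t)=0$.
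\end{lemma}

\begin{proof}
The hypotheses give $\Ext^2(U,U)=0$. So $U$ lies in a family with smooth irreducible base and surjective Kodaira--Spencer map. If $\dim\Hom(\mathscr L,U_t)$ were constant near $U$, then by Grauert's theorem $\sigma$ would extend to every first order deformation of $U$. The obstruction to this is the map $\sigma^*\colon\Ext^1(U,U)\to\Ext^1(\mathscr L,U)$. This map is surjective, hence nonzero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:B}]
The list of types follows from Theorems~\ref{T:A} and~\ref{T:acm}. We go through the four cases of Theorem~\ref{T:acm}. We show that the bundles of a given type in case (a) form an irreducible set, and that all the others are specializations of these.

\step{Case (a)} Consider first a row of Table~\ref{Tab1}. By Remark~\ref{R:facts}(i), the monads giving globally generated bundles form an open set. So it suffices to see that the variety of all monads is irreducible. This is clear if $M^{-1}=0$, and it is Proposition~\ref{P:monads} if $M^{-1}=3\sO(-1)$.

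In the other rows, cancel the summands $\sO(-1)$ on which $\beta$ is an isomorphism. Then $\beta^\vee$ reduces to an epimorphism $m\sO\to b\sO(1)$ with $b\le2$. By Lemma~\ref{L:br}(b), $\Hom(M^0,M^1)\to\Hom(M^{-1},M^1)$ is surjective. So, as observed in \cite{acm}, the monads form an open subset of a vector bundle over the irreducible space of all $\beta$.

In Table~\ref{Tab2}, only the types $(2;8,0)$ and $(2;10,0)$ need an argument. A general section vanishes on a smooth connected curve $Y$ of genus 5 or 6 with $\omega_Y\simeq\sO_Y(1)$ (see \cite{ce}). Such a curve is given by an abstract curve and four canonical forms, so these curves have an irreducible parameter space. Serre's construction turns them into a family of bundles containing every bundle of the given type. Its general member is globally generated, because there is a globally generated member with $\tH^1(E)=0$. For $c_2=8$ see \cite{hs}, and for $c_2=10$ see Construction~5.0 in the proof of \cite[Prop.~2.2]{acm}.

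\step{Case (b)} The Euler sequence $0\to\Omega(2)\to4\sO(1)\to\sO(2)\to0$ shows that these two bundles are specializations of $5\sO(1)$ and of $4\sO(1)\oplus\T(-1)$.

\step{Case (c)} For the six types concerned, \eqref{E:rr} gives $\chi(E(-4))=0$ and $\chi(E(-3))\le0$. Since $E$ is admissible and $\h^2(E(-3))=1$, we get $\tH^1(E(-4))=0$ and $\tH^1(E(-3))\ne0$. Put $Q=P(E)$. Its rank is $\chi(E)-r=55+\frac12(c_3-9c_2)\ge7$. By \eqref{E:dual} and Remark~\ref{R:facts}(i),
\begin{gather*}
\h^0(Q(-1))=1,\qquad\tH^1(Q(-1))\ne0,\qquad\tH^2(Q(-1))=0,\\
\tH^0(Q(-2))=0,\qquad\tH^1(Q(-4))=0,\qquad\tH^1(Q)=0.
\end{gather*}
The section of $Q(-1)$ gives a sequence $0\to\sO(1)\to Q\to\sA\to0$. The sheaf $\sA$ is torsion free and globally generated, with $c_1(\sA)=4$ and rank at least 6.

We claim that $\Ext^2(\sA,Q)=0$. We have $\Ext^2(\sA,\sO)\simeq\tH^1(\sA(-4))^\vee=0$. So $\Ext^2(\sA,Q)$ embeds into $\Ext^3(\sA,E^\vee)\simeq\Hom(E^\vee(4),\sA)^\vee$. Suppose there is a nonzero morphism $E^\vee(4)\to\sA$. Let its image $\mathscr J$ have rank $\rho$ and first Chern class $c$. Then $\mathscr J\subset\sA$ and $\mathscr J^\vee(4)\subset E$. Global generation gives $c\le4$ and $4\rho-c\le5$. So $\rho\le2$, and $c\ge3$ if $\rho=2$. If $\rho=1$, then $c\ge3$ because $\tH^0(E(-2))=0$. Thus $\sA/\mathscr J$, modulo torsion, is a quotient of $Q$ of rank at least 4 with $c_1\le1$. Since $\tH^0(Q^\vee)=0$, this contradicts Lemma~\ref{L:tf}. The claim is proved.

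By Lemma~\ref{L:def}, $Q$ deforms to bundles $Q_t$ with $\tH^0(Q_t(-1))=0$. Since $\tH^1(Q)=0$, nearby $Q_t$ are admissible and $\h^0(Q_t)$ is constant. So $E_t=P(Q_t)$ is a deformation of $E$ by admissible bundles. For general $t$ we have $\tH^0(E_t(-2))=0$, and $\tH^2(E_t(-3))=0$ by \eqref{E:dual}. Such an $E_t$ belongs to case (a).

\step{Case (d)} Apply Lemma~\ref{L:def} to $0\to\sO(-1)\to E^\vee\to G(-2)\to0$. We have $\h^0(E^\vee(1))=1$, $\h^1(E^\vee(1))=\h^1(G(-1))=n$ and $\tH^2(E^\vee(1))=\tH^2(G(-1))=0$. Moreover $\Ext^2(G(-2),E^\vee)=0$, because $\tH^2(G(1))=0$ and because $\Ext^2(G,G)=0$ for $n$-instantons with $n\le5$ (see \cite{ctt}). So $E$ deforms to bundles $E_t$ with $\tH^0(E_t^\vee(1))=0$. Since $\tH^1(E)=0$, the general $E_t$ is admissible. It has rank 3, so it belongs to case (a).
\end{proof}

\section{The meaning of ``general''}\label{S:C}

\begin{proof}[Proof of Theorem~\ref{T:C}]
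For each monad in Table~\ref{Tab1}, Lemma~\ref{L:br}(a) shows that $(\Ker\alpha)(5)$ is globally generated. Hence so is $E(4)$. If the multiplication map is surjective, then $\tH^0(E)\otimes\sO(4)\to E(4)$ is an epimorphism, and $E$ is globally generated.

Conversely, let $E$ be globally generated, and put $Q=P(E)$ and $K=Q^\vee$. The cokernel of $\tH^0(E)\otimes S_l\to\tH^0(E(l))$ is $\tH^1(K(l))$. We must show that $\tH^1(K(4))=0$. Put $b=\h^1(K(1))$.

\step{Claim 1} $\tH^1(K(l))=0$ \emph{for} $l\ge b+1$.

By Remark~\ref{R:facts}(i), $E$ is 1-regular, so $\bigoplus_{l\ge1}\tH^0(E(l))$ has a linear presentation. The module $\bigoplus_{l\ge1}\tH^1(K(l))$ is its quotient by elements of degree 1. So it has a presentation $mS(-2)\to bS(-1)$. It has finite length, so Lemma~\ref{L:br}(b) applies and gives the claim.

\step{Claim 2} $b\le\h^1(K_H(1))\le\h^1(K_H)\le\h^1(E(-1))$ \emph{for a general plane} $H$.

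The outer inequalities follow from $\tH^1(K)=0$ and $\tH^2(K(-1))\simeq\tH^1(E(-1))$. For the middle one it suffices to show that $\tH^1(K_L(1))=0$ for a general line $L$. This means that the generic splitting type $a_1\ge a_2\ge\dots\ge0$ of $Q$ has $a_1\le2$.

The rank of $Q$ is at least 3, because $c_3(Q)>0$. If $a_1\ge3$, then either $a_1-a_2\ge2$ or the type is $(3,2,0,\dots,0)$. By the Grauert--M\"ulich--Spindler theorem \cite[Ch.~II, \S2.1]{oss}, $Q$ then contains $\sO(a_1)$ or a rank 2 subsheaf with $c_1=5$. The first is impossible, since $\tH^0(Q(-2))=0$ by \eqref{E:dual}. The second contradicts Lemma~\ref{L:tf}.

\vskip2mm
The two claims settle the case $\h^1(E(-1))\le3$. The two exceptions of Remark~\ref{R:facts}(ii) remain.

If $E$ has type $(3;12,6)$, then $Q$ is admissible with $(c_2,c_3)=(13,11)$, and $\tH^0(Q(-2))=\tH^2(Q(-3))=0$. For such a bundle, \cite[Lemmas~1.2 and~1.14(f)]{acm} give $\h^1(K_H(1))\le\max(\h^1(K_H)-1,0)$. So again $b\le3$.

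If $E$ has type $(3;12,8)$ and $\h^0(E(-1))=1$, then Remark~\ref{R:facts}(iii) gives an exact sequence
\[
0\lra\Omega(1)\lra K\lra G(-2)\lra0.
\]
Since $\tH^1(G(2))=0$, we get $\tH^1(K(4))=0$. The same sequence gives $\h^1(K(3))\ge\h^1(G(1))\ge-\chi(G(1))=4$. This case occurs, so 4 cannot be replaced by 3.
\end{proof}

\appendix
\section{A bundle with a single base point}\label{A:example}

\begin{prop}
There is a rank $2$ vector bundle $E$ on $\p^3$, with $c_1=5$ and $c_2=12$, whose evaluation morphism has a cokernel of length one. In particular, $E$ is nef.
\end{prop}

\begin{proof}
In $\p^4$, with coordinates $x_0,\dots,x_3,w$, consider the smooth cubic scroll defined by the $2\times2$ minors of
\[
\begin{pmatrix}x_0&w&x_2\\x_1&x_3&w\end{pmatrix}.
\]
For general $\ell\in S_1$ and $q\in S_2$, the equation $\ell w=q$ defines a general quadric section $C$ of the scroll. It is a smooth curve of degree 6 and genus 2. On $C$ the columns of the matrix are proportional to $(u_0,u_1)^{\rm t}$, where $u_0,u_1$ is a basis of $\tH^0(\omega_C)$.

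Put $\by=(x_0,x_1,\ell)^{\rm t}$ and $\bq=(x_1x_2,x_0x_3,q)^{\rm t}$. In $\p^3$, let $p$ be the point $\by=0$ and $L$ the line $x_0=x_1=0$. On $C$ we have $w\by=\bq$, and $\by$ has no zero. So forgetting $w$ embeds $C$ into $\p^3\setminus\{p\}$. Outside $L$, the image is defined by $\by\times\bq=0$.

Let $\mathscr F$ be the cokernel of $\by\colon\sO(1)\to3\sO(2)$, and let $\Theta_0,\Theta_1$ be general constant $3\times3$ matrices. The formula
\[
v\longmapsto\det\bigl(\by,\,(u_0\Theta_0+u_1\Theta_1)\by,\,v\bigr)
\]
defines a morphism $\mathscr F\to\omega_C(4)$. It is surjective, because at each point of $C$ its vanishing imposes two conditions on $(\Theta_0,\Theta_1)$. Its kernel $\sG$ is torsion free, of homological dimension at most 1, and has the four sections
\[
\bq,\qquad g_0=(x_0\Theta_0+x_1\Theta_1)\by,\qquad g_1=\Theta_0\bq+x_3\Theta_1\by,\qquad g_2=x_2\Theta_0\by+\Theta_1\bq.
\]

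\step{Claim 1} \emph{These sections generate $\sG$ outside a finite set.}

Fix a point outside $C\cup L$. There $\by$ and $\bq$ are independent. The classes of $g_0,g_1,g_2$ modulo $\by,\bq$ are three independent linear functions of $(\Theta_0,\Theta_1)$. So for general matrices they vanish together at only finitely many such points.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the standard basis. On $L$ we have
\[
\det(\by,g_1,g_2)=\ell\,(q^2-x_2x_3\ell^2)\det(\epsilon_3,\Theta_0\epsilon_3,\Theta_1\epsilon_3),
\]
which is not identically zero.

It remains to treat the generic point of $C$. The maximal minors of the matrix $(\by,\bq,g_0,g_1,g_2)$ lie in $\sI_C$. It suffices to show that they generate $\sI_C$ at one point $z\in C$. Indeed, the cokernel of the matrix then has length one at the generic point of $C$, and so it agrees with $\omega_C(4)$ there. This is an open condition on $(\Theta_0,\Theta_1)$, so one example is enough.

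Take $z$ with $x_0(z)\ne0$. Near $z$ write $\bq=(x_1x_2/x_0)\by+e_2\epsilon_2+e_3\epsilon_3$. Then $e_2,e_3$ generate $\sI_C$ at $z$. Take $\Theta_1=0$ and $\Theta_0\colon\by(z)\mapsto\epsilon_2\mapsto\epsilon_3\mapsto0$. Modulo $\mathfrak m_z\sI_C$, the minors $\det(\by,g_0,\bq)$ and $\det(\by,g_0,g_1)$ are unit multiples of $e_3$ and $e_2$. This proves Claim 1.

\step{Claim 2} \emph{The four sections generate $\sG$ everywhere.}

Let $\mathscr N$ be the kernel and $\mathscr C$ the cokernel of $4\sO\to\sG$, and let $n$ be the length of $\mathscr C$. The sheaf $\mathscr N$ is reflexive of rank 2. In the Grothendieck group,
\[
[\mathscr N]=4[\sO]+[\sO(1)]-3[\sO(2)]+[\omega_C(4)]+[\mathscr C].
\]
The Chern character of $\omega_C(4)$ is $(0,0,6,13)$, so that of $\mathscr N$ is $(2,-5,\frac12,\frac{55}6+n)$. Hence $\mathscr N$ has Chern classes $-5$, $12$, $2n$. By \cite[Prop.~2.6]{ha}, $c_3(\mathscr N)$ is also the length of $\sExt^1(\mathscr N,\sO)\simeq\sExt^3(\mathscr C,\sO)$, which is $n$. So $n=0$, and $\mathscr N$ is locally free.

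\vskip2mm
Put $E=\mathscr N^\vee$. The cokernel of the dual map $4\sO\to E$ is $\sExt^1(\sG,\sO)\simeq\sO_p\oplus\sO_C$. Both maps
\[
\tH^0(E)\lra\Ext^1(\sG,\sO)\lra\Ext^2(\omega_C(4),\sO)\simeq\tH^0(\sO_C)
\]
are surjective, because $\Ext^1(4\sO,\sO)=0$ and $\Ext^2(\mathscr F,\sO)=0$. So the cokernel of the evaluation morphism of $E$ is a quotient of $\sO_p$. It is nonzero by Theorem~\ref{T:A}. Finally, $E$ is generically globally generated on every integral curve, so it is nef.
\end{proof}

\end{document}
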